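\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Breg}{\mathcal D}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[1]

\title{Sharp Minimax Regret for Matroid Bandits and\\
Best-of-Both-Worlds Learning on the Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

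\begin{abstract}
We determine, up to universal constants, the minimax regret of adversarial bandits on the bases of every matroid.
For these action sets, this answers the question of \citet[Section~5]{chk2017} on which structural properties govern the optimal regret.
Let $\M$ be a matroid on $d$ elements with base polytope $P$.
In each of $T$ rounds, a learner selects a base and observes only its total loss, which lies in $[-1,1]$.
Define
\[
 \Gamma\coloneqq\max_{x\in P}\sum_{i=1}^d\sqrt{x_i(1-x_i)}.
\]
We prove that the minimax expected regret satisfies
\[
 R_T^*(\M)=\Theta\bigl(\Gamma\sqrt T\bigr),
\]
where the upper bound holds for every $T$ and the lower bound for $T\ge d^3$.
For $m$-element subsets, the rate is $\sqrt{m(d-m)T}$.
This closes the gap of order $\sqrt{\log(d/m)}$ between the upper bound of \citet{bck2012} and the lower bound of \citet{ito2019}.
The proof starts from the normalized covariance bound of \citet[Theorem~1.1]{cc2026}.
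That bound fails beyond uniform matroids and their direct sums, but we show that a version with at most $2\Gamma$ exceptional eigenvalues holds for every matroid.
As an application of the same estimates, we give a single algorithm for $m$-element subsets, and for all partition matroids, whose regret has the optimal order both against adversarial losses and, instance by instance, against stochastic losses.
\end{abstract}

\section{Introduction}

\subsection{Matroid bases and bandit feedback}

Let $[d]\coloneqq\{1,\ldots,d\}$, let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis of $\mathbb R^d$, and let $\1$ be their sum.
For $x\in\mathbb R^d$ and $U\subseteq[d]$, put $x(U)\coloneqq\sum_{i\in U}x_i$.

Let $\M$ be a matroid on $[d]$ with rank function $r$ and rank $m$.
Its dual is $\M^*$, with rank function $r^*$.
We identify bases with their indicator vectors, denote the set of bases by $\B$, and let $P$ be the convex hull of $\B$.
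We assume that $\M$ has no loops or coloops, since such elements do not distinguish between bases.
For the greedy algorithm, minors, and duality, we refer to \citet[Chapters~39 and~40]{schrijver2003}.

In round $t$, an environment chooses $\ell_t\in\mathbb R^d$ and a learner simultaneously draws $A_t\in\B$.
The learner observes only $Y_t\coloneqq\ip{\ell_t}{A_t}$.
Write $\E_t$ for expectation given the first $t-1$ rounds.
The vector $\ell_t$ may be random and may depend on the past, but it is conditionally independent of $A_t$, and
\begin{equation}\label{eq:scale}
 \E_t\bigl[\ip{\ell_t}{b}^2\bigr]\le1\qquad\text{for every }b\in\B.
\end{equation}
The regret is
\[
 R_T\coloneqq\max_{b\in\B}\,\E\left[\sum_{t=1}^T\ip{\ell_t}{A_t-b}\right].
\]
For a fixed loss sequence, this is the expected regret against the best base in hindsight.
The \emph{minimax regret} $R_T^*(\M)$ is the infimum over learners of the supremum of $R_T$ over fixed sequences satisfying \eqref{eq:scale}.

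\subsection{A sharp minimax regret theorem}

Put
\[
 \gamma(x)\coloneqq\sum_{i=1}^d\sqrt{x_i(1-x_i)},\qquad
 \Gamma\coloneqq\max_{x\in P}\gamma(x).
\]
This single quantity determines the order of the minimax regret.

\begin{theorem}[Minimax regret of matroid bandits]\label{thm:main}
For every matroid $\M$ as above and every $T\ge1$, some learner satisfies
\begin{equation}\label{eq:upper}
 R_T\le51\,\Gamma\sqrt T
\end{equation}
in every environment obeying \eqref{eq:scale}.
If $T\ge d^3$, then for every learner there is a fixed sequence $\ell_1,\ldots,\ell_T\in[0,1/m]^d$ on which
\begin{equation}\label{eq:lower}
 R_T\ge\frac{\Gamma\sqrt T}{25000}.
\end{equation}
\end{theorem}

We have not optimized the constants.
After rescaling, the theorem also covers the other customary normalization, $\ell_t\in[0,1]^d$, where the minimax regret has order $m\Gamma\sqrt T$.
Lemma~\ref{lem:center} gives the formula $\Gamma=\sum_j\sqrt{m_j(d_j-m_j)}$, where $d_j$ and $m_j$ are the sizes and rank increments of the parts of the principal partition of $\M$.

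\begin{corollary}[Three classical action sets]\label{cor:examples}
For $T\ge d^3$, the minimax regret has order
\begin{enumerate}
\item[(i)] $\sqrt{m(d-m)T}$ for the $m$-element subsets of $[d]$, for every $1\le m\le d-1$;
\item[(ii)] $\sum_j\sqrt{(d_j-1)T}$ for the multitask problem, in which one element is chosen from each of several disjoint blocks of sizes $d_j\ge2$;
\item[(iii)] $n^{3/2}\sqrt T$ for the spanning trees of the complete graph on $n\ge3$ vertices.
\end{enumerate}
\end{corollary}

Combinatorial bandits, including the examples above, were studied by \citet{cbl2012}.
The best general upper bound is $O(\sqrt{dT\log|\B|})$, due to \citet{bck2012}.
For $m$-element subsets with $m\le d/2$, it has order $\sqrt{mdT\log(d/m)}$.
Improving on \citet{abl2014} and \citet{chk2017}, \citet{ito2019} proved a lower bound of order $\sqrt{mdT}$ in our normalization.
For $m=1$, the logarithm was removed by \citet{ab2009}.
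To our knowledge, the gap had remained for general $m$.
The multitask problem can be encoded by paths in an acyclic graph, and the methods of \citet{maiti2025} and \citet{ito2025} apply to it.
In particular, the former already give the rate in (ii) up to logarithmic factors.

\citet[Section~5]{chk2017} asked which geometric and combinatorial properties of a given action set dictate its optimal regret.
Theorem~\ref{thm:main} answers this question for matroid bases.
It does not address paths or permutations, which they also discuss.

The closest recent work is that of \citet{bcc2026}, who use a covariance bound to obtain an efficient algorithm for $m$-element subsets.
They control the realized regret with high probability against adaptive adversaries.
For that stronger criterion, they show that the factor $\sqrt{\log|\B|}$ is unavoidable in the regime of their lower bound.
Thus the removal of the logarithm is specific to the criterion $R_T$ used here.

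\subsection{Normalized covariance on base polytopes}

Consider a law on $\B$ with mean $x\in(0,1)^d$ and covariance $\Sigma$.
Write
\[
 v_i\coloneqq x_i(1-x_i),\qquad D\coloneqq\diag(v),\qquad N\coloneqq D^{-1/2}\Sigma D^{-1/2}.
\]
We call $N$ the \emph{normalized covariance}.
An \emph{external-field law} gives each base $b$ probability proportional to $\prod_iw_i^{b_i}$, for some $w\in(0,+\infty)^d$.
Our starting point is the following result.

\begin{theorem}[{\citealp[Theorem~1.1]{cc2026}}]\label{thm:source}
For an external-field law on the $m$-element subsets of $[d]$, with $1\le m\le d-1$, every nonzero eigenvalue of $N$ is at least $1$.
\end{theorem}

Its proof shows that a symmetric matrix with zero diagonal has only one positive eigenvalue, and converts this fact into a comparison of $\Sigma$ with a diagonal matrix.
Such a comparison means that the total loss reveals each coordinate about as accurately as a direct observation would.

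For other matroids, Theorem~\ref{thm:source} can fail for every choice of law: near a facet of $P$, the direction normal to the facet has small variance.
We show that there are few such directions.

\begin{theorem}[Covariance bound with few exceptions]\label{thm:spectral}
For every $x\in P\cap(0,1)^d$, there is a law $\nu_x$ on $\B$ with mean $x$ whose normalized covariance has at most $2\Gamma$ eigenvalues smaller than $1/4$, counted with multiplicity.
\end{theorem}

The order $\Gamma$ cannot be improved; see the end of Section~\ref{sec:inertia}.
The proof applies the one-positive-eigenvalue comparison to minors of $\M$ and of $\M^*$, and then counts the exceptional eigenvalues by a trace.

To obtain \eqref{eq:upper}, we split the least-squares estimate of the loss along the spectrum of $N$.
A Tsallis entropy of the marginals handles the large eigenvalues.
The Shannon entropy of a law on $\B$ handles the others, and its variance term is then of order $\Gamma$ instead of $d$.
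The resulting learner maintains a law on all bases, and we make no claim about its running time.

\subsection{Application: stochastic and adversarial losses on the hypersimplex}

A \emph{partition matroid} is a direct sum of uniform matroids; with a single summand, $P$ is a hypersimplex.
Here Theorem~\ref{thm:source} leaves no exceptional nonzero eigenvalue, and a simpler learner adapts to the environment.

Call an environment \emph{stochastic} if $\E_t[\ell_t]=\bar\ell$ for a fixed vector $\bar\ell$ and all $t$, and a unique base $b^*$ minimizes $\ip{\bar\ell}{b}$.
Its gaps are
\[
 \Delta_i\coloneqq\min\bigl\{\ip{\bar\ell}{b-b^*}:b\in\B,\ b_i\ne b_i^*\bigr\}>0.
\]

\begin{theorem}[Best of both worlds]\label{thm:bobw}
For every partition matroid, there is a learner, not depending on $T$, that satisfies $R_T\le60\,\Gamma\sqrt T$ in every environment obeying \eqref{eq:scale}.
If the environment is also stochastic, the same learner satisfies
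\[
 R_T\le1800\sum_{i=1}^d\frac{1+\log T}{\Delta_i}.
\]
\end{theorem}

This learner works with vectors in $\mathbb R^d$ and $d$-by-$d$ matrices, and never enumerates $\B$.
To state the optimality of its second bound, call a stochastic environment \emph{Gaussian} if $\ell_t=\bar\ell+W_t\1/(2m)$, where the $W_t$ are independent standard normal variables and $|\ip{\bar\ell}{b}|\le3/4$ on $\B$.
Such an environment obeys \eqref{eq:scale}.

\begin{corollary}[Instance optimality]\label{cor:instance}
Let $\M$ be a partition matroid.
Suppose that a learner has $R_T=o(T^a)$ for every $a>0$ in every Gaussian environment.
In each Gaussian environment for which $\bar\ell$ has distinct coordinates and $|\ip{\bar\ell}{b}|\le1/5$ on $\B$, its regret satisfies
\[
 \liminf_{T\to\infty}\frac{R_T}{\log T}\ge\frac4{25}\sum_{i=1}^d\frac1{\Delta_i}.
\]
Hence the learner of Theorem~\ref{thm:bobw} is asymptotically optimal there up to a universal factor.
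\end{corollary}

Guarantees of this kind were proved by \citet{zs2021} for $m=1$.
\citet{zlw2019} obtained them for $m$-element subsets when the loss of each selected element is observed, and treated the hypercube when only the total is observed.
\citet{ito2025} treat paths in acyclic graphs.
The general results for linear bandits either lose further logarithmic factors \citep{lee2021} or depend on the smallest gap alone \citep{dwz2023}.
We know of no earlier algorithm that attains both optimal orders for $m$-element subsets from total losses.

\subsection{Manuscript organization}

Section~\ref{sec:levels} collects the facts on base polytopes that we need.
Section~\ref{sec:inertia} proves Theorem~\ref{thm:spectral}.
Section~\ref{sec:estimates} constructs the loss estimates, and Section~\ref{sec:regret} uses them to prove Theorem~\ref{thm:main}.
Section~\ref{sec:corollaries} contains the proofs of Theorem~\ref{thm:bobw} and of the two corollaries.

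\section{Level sets in base polytopes}\label{sec:levels}

The arguments in this section belong to the theory of lexicographically optimal bases of \citet{fujishige1980}.
We include the proofs.

\begin{lemma}[Tight level sets]\label{lem:tight}
Let $y$ minimize $\sum_if_i(y_i)$ over the base polytope of a matroid with rank function $\rho$, where the $f_i$ are differentiable.
Then $y(U)=\rho(U)$ for every set of the form $U=\{i:f_i'(y_i)\le\tau\}$.
\end{lemma}
\begin{proof}
The point $y$ minimizes the linear function with coefficients $f_i'(y_i)$, so it is a convex combination of bases of minimum weight for these coefficients.
By the greedy algorithm, each such base has $\rho(U)$ elements in $U$.
\end{proof}

\subsection{The minimum-norm point}

Let $p$ be the point of $P$ of least Euclidean norm.
Its level sets $E_1,\ldots,E_k$, in increasing order of the value of $p$, form the \emph{principal partition}.
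Put
\[
 d_j\coloneqq|E_j|,\qquad
 m_j\coloneqq r(E_1\cup\cdots\cup E_j)-r(E_1\cup\cdots\cup E_{j-1}).
\]
Let $F\coloneqq\{i:p_i\le1/2\}$ and $G\coloneqq[d]\setminus F$, and define
\[
 z_i(x)\coloneqq\begin{cases}x_i,&i\in F,\\1-x_i,&i\in G,\end{cases}
 \qquad q_i\coloneqq z_i(p).
\]

\begin{lemma}\label{lem:center}
The following statements hold.
\begin{enumerate}
\item[(i)] $p_i=m_j/d_j$ on $E_j$, and $1/d\le q_i\le1/2$ for every $i$.
\item[(ii)] $\Gamma=\gamma(p)=\sum_j\sqrt{m_j(d_j-m_j)}\ge\sqrt{d-1}$.
\item[(iii)] $r(F)+r^*(G)\le\Gamma$.
\item[(iv)] For $S\in\{F,G\}$ and $x\in P$, we have $\sum_{i\in S}z_i(x)/\sqrt{q_i}\le\sum_{i\in S}\sqrt{q_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $U=E_1\cup\cdots\cup E_j$, for $0\le j\le k$, an initial set.
Lemma~\ref{lem:tight} gives $p(U)=r(U)$, and hence $p_i=m_j/d_j$ on $E_j$.
Since $x(U)\le r(U)$ and $x([d])=m$ on $P$, every $x\in P$ satisfies
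\begin{equation}\label{eq:initial}
 x(U)\le p(U),\qquad \sum_{i\notin U}(1-x_i)\le\sum_{i\notin U}(1-p_i).
\end{equation}
If $p$ took the value $0$, the first inequality would make $E_1$ a set of loops.
If it took the value $1$, the second would make $E_k$ a set of coloops.
Thus $1\le m_j\le d_j-1$, which proves (i).

The function $f(u)=\sqrt{u(1-u)}$ is concave.
The vector $(f'(p_i))_i$ is therefore a multiple of $\1$ plus a nonnegative combination of indicators of initial sets.
By \eqref{eq:initial},
\[
 \gamma(x)\le\gamma(p)+\sum_if'(p_i)(x_i-p_i)\le\gamma(p).
\]
By (i), each term of $\gamma(p)$ is at least $\sqrt{d-1}/d$. This proves (ii).

The set $F$ is initial, so $r(F)=q(F)$ and $r^*(G)=|G|-m+r(F)=q(G)$.
Since $q_i\le\sqrt{q_i(1-q_i)}$, we obtain (iii).

Finally, each set $\{i\in S:q_i\le\tau\}$ is initial if $S=F$, and is the complement of an initial set if $S=G$.
In both cases \eqref{eq:initial} bounds the sum of $z_i(x)$ over this set by the sum of $q_i$.
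On $S$, the vector $(q_i^{-1/2})_i$ is a nonnegative combination of the indicators of these sets, and (iv) follows.
\end{proof}

\subsection{Monotonicity under contraction}

\begin{lemma}\label{lem:monotone}
Let $S,J\subseteq[d]$ be disjoint, and let the functions $f_i$, $i\in S$, have strictly increasing derivatives.
Let $\bar y$ and $y$ minimize $\sum_{i\in S}f_i$ over the base polytopes of $\M|S$ and $(\M/J)|S$, respectively.
Then $y_i\le\bar y_i$ for every $i\in S$.
\end{lemma}
\begin{proof}
Suppose that $y_i>\bar y_i$. Put $\tau=f_i'(\bar y_i)$ and
\[
 U=\{j\in S:f_j'(\bar y_j)\le\tau\},\qquad V=\{j\in S:f_j'(y_j)\le\tau\}.
\]
Then $i\in U\setminus V$, and $y_j>\bar y_j$ for every $j\in U\setminus V$.
By Lemma~\ref{lem:tight}, the set $V$ is tight for $y$ and $U$ is tight for $\bar y$.
Submodularity now gives
\[
 y(U\setminus V)\le r(U\cup V\cup J)-r(V\cup J)\le r(U)-r(U\cap V)\le\bar y(U\setminus V),
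\]
a contradiction.
\end{proof}

\section{Inertia of the normalized covariance}\label{sec:inertia}

We use two known results.
First, for every matroid, the Hessian of the polynomial $\sum_b\prod_iw_i^{b_i}$, summed over the bases, has at most one positive eigenvalue at each positive $w$ \citep{aov2021,bh2020}.
Second, if a symmetric matrix $C$ has at most one positive eigenvalue and $e^\top Ce>0$, then
\begin{equation}\label{eq:comparison}
 C\preceq\frac{(Ce)(Ce)^\top}{e^\top Ce}.
\end{equation}
This is the comparison used in the proof of Theorem~\ref{thm:source} \citep[Lemma~4.1]{cc2026}.
The next lemma is a known consequence \citep{aov2021}.

\begin{lemma}[Diagonal comparison]\label{lem:diagonal}
Every point $y$ of the base polytope of a matroid is the mean of a law on its bases whose covariance satisfies $\Sigma\preceq\diag(y)$.
\end{lemma}
\begin{proof}
The means of external-field laws fill the relative interior of the polytope, as for any finite exponential family.
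By compactness, it suffices to prove the inequality for these laws.
Let $C_{ij}$ be the probability that both $i$ and $j$ are selected, for $i\ne j$, and let $C_{ii}=0$.
Then $\Sigma=\diag(y)+C-yy^\top$.
If the rank $k$ is at most one, then $C=0$.
Otherwise, $C$ is congruent to the Hessian above, and $C\1=(k-1)y$.
Equation~\eqref{eq:comparison} with $e=\1$ gives $C\preceq\frac{k-1}kyy^\top\preceq yy^\top$.
\end{proof}

The positive semidefinite matrix $\diag(y)-\Sigma$ has the small diagonal entries $y_i^2$.
We use this to turn the upper bound into a lower bound on any chosen set of coordinates.

\begin{lemma}[Conditioning outside a set]\label{lem:conditioning}
Let $x\in P\cap(0,1)^d$ and $S\subseteq[d]$.
There are a law on $\B$ with mean $x$ and a matrix $Q\succeq0$, vanishing outside $S\times S$, such that the covariance of the law satisfies
\[
 \Sigma\succeq\sum_{i\in S}x_i\mathbf e_i\mathbf e_i^\top-Q,
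 \qquad\text{and}\qquad
 \sum_{i\in S}\frac{Q_{ii}}{x_i}\le r(S).
\]
\end{lemma}
\begin{proof}
Take any random base with mean $x$, and let $J$ be its intersection with $[d]\setminus S$.
We keep the law of $J$ and change the conditional laws on $S$.
For each possible value of $J$, the sets that complete $J$ to a base using elements of $S$ are the bases of $\M_J\coloneqq(\M/J)|S$.

Consider the families $(y^J)_J$ such that $y^J$ lies in the base polytope of $\M_J$ and $\E[y_i^J]=x_i$ for all $i\in S$.
The original conditional means form such a family.
Choose one that minimizes
\[
 \sum_{i\in S}\frac{\E[(y_i^J)^2]}{x_i}.
\]
The objective is convex and all constraints are linear, so the equations $\E[y^J_i]=x_i$ have Lagrange multipliers $\lambda_i$.
Hence each $y^J$ minimizes the same function
\[
 y\longmapsto\sum_{i\in S}\left(\frac{y_i^2}{x_i}-\lambda_iy_i\right)
\]
over the base polytope of $\M_J$.
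Let $\bar y$ minimize this function over the base polytope of $\M|S$.
Lemma~\ref{lem:monotone} gives $y^J\le\bar y$ for every $J$, and therefore
\begin{equation}\label{eq:collision}
 \sum_{i\in S}\frac{\E[(y_i^J)^2]}{x_i}\le\sum_{i\in S}\bar y_i\,\frac{\E[y^J_i]}{x_i}=r(S).
\end{equation}

Draw $J$, and complete it by a base of $\M_J$ drawn from the law of Lemma~\ref{lem:diagonal} with mean $y^J$.
The resulting base has mean $x$.
Let $\Sigma_J$ be its conditional covariance, and put $Q=\E[\diag(y^J)-\Sigma_J]\succeq0$, where $y^J$ is padded with zeros.
The law of total covariance gives $\Sigma\succeq\E[\Sigma_J]$, which is the first assertion.
Since $Q_{ii}=\E[(y_i^J)^2]$, the second is \eqref{eq:collision}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Apply Lemma~\ref{lem:conditioning} to $\M$, $x$, and $F$.
Apply it also to $\M^*$, $\1-x$, and $G$, and take complements of the resulting bases; this preserves the covariance.
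We obtain two laws on $\B$ with mean $x$.
Let $\nu_x$ be their average, and let $Q$ be the sum of the two matrices supplied by the lemma.
With $Z=\diag(z_1(x),\ldots,z_d(x))$, the covariance of $\nu_x$ satisfies
\[
 \Sigma\succeq\tfrac12(Z-Q),\qquad
 \tr\bigl(Z^{-1/2}QZ^{-1/2}\bigr)\le r(F)+r^*(G)\le\Gamma,
\]
by Lemma~\ref{lem:center}(iii).
The positive semidefinite matrix $Z^{-1/2}QZ^{-1/2}$ thus has at most $2\Gamma$ eigenvalues larger than $1/2$.
Consequently $u^\top Qu\le\frac12u^\top Zu$ on a subspace of codimension at most $2\Gamma$.
Since $Z\succeq D$, on this subspace
\[
 u^\top\Sigma u\ge\tfrac14u^\top Zu\ge\tfrac14u^\top Du.
\]
The Courant-Fischer theorem completes the proof.
\end{proof}

The pairs $(x,\nu)$ satisfying the conclusion form a semialgebraic set, so we may and do choose $\nu_x$ as a Borel function of $x$.

\paragraph{Necessity of the exceptions.}
Take the spanning trees of a triangle with one doubled edge, and label the parallel edges $1$ and $2$.
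Let $x=(\frac12-\varepsilon,\frac12-\varepsilon,\frac12+\varepsilon,\frac12+\varepsilon)$, with $0<\varepsilon<1/2$.
Under every law with mean $x$, the variable $b_1+b_2$ is Bernoulli with mean $1-2\varepsilon$.
Hence $N\1=0$, and the Rayleigh quotient of $N$ at $(1,1,-1,-1)^\top$ is $8\varepsilon/(1+2\varepsilon)$.
A direct sum of $k$ copies has $\Gamma=2k$.
As $\varepsilon\downarrow0$, every law with these marginals has at least $2k$ eigenvalues tending to zero.
Only $k$ of them come from linear equations satisfied by all bases.

\section{Loss estimates}\label{sec:estimates}

\subsection{The regularized leader}

Write $\Breg_\Psi(u',u)\coloneqq\Psi(u')-\Psi(u)-\ip{\nabla\Psi(u)}{u'-u}$ for the Bregman divergence of $\Psi$.
The following bound is standard.

\begin{lemma}\label{lem:ftrl}
Let $\Psi\le0$ be continuous and convex on a compact convex set $K$, let $\eta_1,\eta_2,\ldots>0$, and put $1/\eta_0=0$.
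Suppose that $u_t$ minimizes $\sum_{s<t}\ip{g_s}{\cdot}+\Psi/\eta_t$ on $K$ and that $\Psi$ is differentiable at $u_t$.
Then, for every $u\in K$,
\[
 \sum_{t=1}^T\ip{g_t}{u_t-u}\le
 \sum_{t=1}^Ts_t-\sum_{t=1}^T\left(\frac1{\eta_t}-\frac1{\eta_{t-1}}\right)\Psi(u_t),
\]
where $s_t\coloneqq\sup_{u'\in K}\{\ip{g_t}{u_t-u'}-\Breg_\Psi(u',u_t)/\eta_t\}$.
\end{lemma}
\begin{proof}
Let $\Phi_t$ be the function minimized by $u_t$.
Put $\phi_t=\min_K(\Phi_t+\ip{g_t}{\cdot})$ and $\phi_0=0$.
First-order optimality gives $\Phi_t(u')\ge\Phi_t(u_t)+\Breg_\Psi(u',u_t)/\eta_t$, and so
\[
 \phi_t\ge\Phi_t(u_t)+\ip{g_t}{u_t}-s_t
 \ge\phi_{t-1}+\left(\frac1{\eta_t}-\frac1{\eta_{t-1}}\right)\Psi(u_t)+\ip{g_t}{u_t}-s_t.
\]
Sum over $t$ and use $\phi_T\le\sum_t\ip{g_t}{u}$.
\end{proof}

For the marginals, we use the two-sided form of the Tsallis entropy \citep{ab2009,zlw2019},
\[
 \psi(x)\coloneqq2\sum_{i=1}^d\bigl(1-\sqrt{x_i}-\sqrt{1-x_i}\bigr).
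\]
The identity $(\sqrt u+\sqrt{1-u})^2=1+2\sqrt{u(1-u)}$ shows that
\begin{equation}\label{eq:range}
 -2\gamma(x)\le\psi(x)\le0.
\end{equation}

\subsection{Splitting the spectrum}

For the rest of this section, fix one round and a law of full support on $\B$, with mean $x$ and normalized covariance $N$.
Let $A$ have this law, and let $\ell$ be independent of $A$ and obey \eqref{eq:scale}.
Put $Y=\ip\ell A$ and $\bar\ell=\E[\ell]$.

Write the Moore-Penrose pseudoinverse as $N^\dagger=H+L$, where $H$ is supported on the eigenspaces of $N$ with eigenvalue at least $1/8$, and $L$ on those with eigenvalue in $(0,1/8)$.
For $b\in\B$, define
\begin{equation}\label{eq:raw}
\begin{aligned}
 \xi(b)&\coloneqq D^{-1/2}(b-x),&\qquad
 \theta&\coloneqq Y\,D^{-1/2}H\xi(A),\\
 \sigma(b)&\coloneqq\xi(b)^\top L\,\xi(b),&
 \varphi(b)&\coloneqq Y\,\xi(b)^\top L\,\xi(A).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:split}
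For every $b\in\B$ and $i\in[d]$,
\[
 \E\bigl[\ip\theta{b-x}+\varphi(b)\bigr]=\ip{\bar\ell}{b-x},\qquad
 \E[\theta_i^2]\le\frac8{v_i},\qquad
 \E[\varphi(b)^2]\le\sigma(b).
\]
\end{lemma}
\begin{proof}
We have $\E[\xi(A)]=0$ and $\E[\xi(A)\xi(A)^\top]=N$, so $\E[Y\xi(A)]=ND^{1/2}\bar\ell$.
Full support implies $\xi(b)\in\operatorname{im}N$.
The first expectation is therefore
\[
 \xi(b)^\top N^\dagger ND^{1/2}\bar\ell=\xi(b)^\top D^{1/2}\bar\ell=\ip{\bar\ell}{b-x}.
\]
The other two bounds follow from $\E[Y^2\mid A]\le1$, $HNH=H\preceq8I$, and $LNL=L$.
\end{proof}

\subsection{Clipping}

We truncate the estimates and offset the resulting bias by a bonus.
Related bonuses appear in \citet{zl2022} and, combined with truncation, in \citet{zil2025}.
Let $\clip(u,c)$ be the point of $[-c,c]$ nearest to $u$. Then
\begin{equation}\label{eq:clip}
 |u-\clip(u,c)|=\max\{|u|-c,0\}\le\frac{u^2}{4c}.
\end{equation}
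For $0<\eta\le1/10$, define $g\in\mathbb R^d$ by
\begin{equation}\label{eq:g}
 g_i\coloneqq\clip\left(\theta_i,\frac1{4\eta\sqrt{v_i}}\right)-\frac{8\eta}{\sqrt{v_i}}(1-2x_i).
\end{equation}

\begin{lemma}\label{lem:tsallis}
For every $b\in\B$,
\begin{equation}\label{eq:bias}
 \E\ip\theta{x-b}\le\E\ip g{x-b}+16\eta\gamma(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:stability}
 \E\sup_{x'\in[0,1]^d}\left\{\ip g{x-x'}-\frac{\Breg_\psi(x',x)}\eta\right\}\le75\eta\gamma(x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:clip} and Lemma~\ref{lem:split}, clipping changes the mean of $\theta_i$ by at most $8\eta/\sqrt{v_i}$.
It therefore changes $\E\ip\theta{x-b}$ by at most $\sum_i8\eta|x_i-b_i|/\sqrt{v_i}$.
For $b_i\in\{0,1\}$, we have
\[
 |x_i-b_i|=2v_i-(1-2x_i)(x_i-b_i),
\]
which proves \eqref{eq:bias}.

The supremum in \eqref{eq:stability} splits over the coordinates.
Fix $i$ and suppose that $x_i\le1/2$; the other case follows by replacing $x_i,x_i',g_i$ with $1-x_i,1-x_i',-g_i$.
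Since $x_i\le2v_i$,
\[
 \eta\sqrt{x_i}\,|g_i|\le\sqrt2\left(\tfrac14+8\eta^2\right)\le\tfrac12.
\]
Put $s=\sqrt{x_i'}-\sqrt{x_i}$.
The term $-2\sqrt{x_i}$ of $\psi$ contributes $s^2/\sqrt{x_i}$ to the divergence, and the term $-2\sqrt{1-x_i}$ contributes a nonnegative amount.
Thus coordinate $i$ contributes at most
\[
 -2g_i\sqrt{x_i}\,s-\frac{1+\eta\sqrt{x_i}\,g_i}{\eta\sqrt{x_i}}\,s^2
 \le\frac{\eta x_i^{3/2}g_i^2}{1+\eta\sqrt{x_i}\,g_i}
 \le4\sqrt2\,\eta v_i^{3/2}g_i^2.
\]
The triangle inequality in $L^2$ gives $\E[g_i^2]\le(\sqrt8+0.8)^2/v_i$.
Since $4\sqrt2(\sqrt8+0.8)^2<75$, summing over $i$ proves \eqref{eq:stability}.
\end{proof}

In both learners below, an induction on $t$ confines the $t$th iterate to a compact set on which the estimates are bounded.
All expectations that occur are therefore finite.

\section{Regret bound and sharpness}\label{sec:regret}

\subsection{The upper bound}

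\begin{proof}[Proof of \eqref{eq:upper}]
If $T<d$, every learner has $R_T\le2T\le2\Gamma\sqrt T$, by Lemma~\ref{lem:center}(ii).
Suppose that $T\ge d$, and set
\[
 \eta=\frac1{10\sqrt T},\qquad\alpha=2d\eta^2\le\frac1{50}.
\]

\medskip
\noindent\emph{Step 1: the learner.}
By the theorem of \citet{kw1960}, there is a law $\mu_0$ on $\B$ such that every linear function $f$ satisfies
\begin{equation}\label{eq:design}
 \max_{b\in\B}f(b)^2\le d\sum_{b\in\B}\mu_0(b)f(b)^2.
\end{equation}
This also holds for affine $f$, since $\ip\1b=m$ on $\B$.
Let $K$ be the set of laws $\mu$ on $\B$ with $\mu\ge\alpha\mu_0$, and write $x(\mu)$ for the mean of $\mu$.
In the spirit of the hybrid regularizers of \citet{bcl2018}, put
\[
 \Psi(\mu)\coloneqq\sum_{b\in\B}\mu(b)\log\mu(b)+\psi(x(\mu)).
\]
The entropy of $\mu$ is at most the sum of the entropies of its coordinates.
By $-u\log u\le2(\sqrt u-u)$, this sum is at most $-\psi(x(\mu))$.
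Hence \eqref{eq:range} gives $-4\Gamma\le\Psi\le0$.

In round $t$, let $\mu_t$ minimize $\sum_{s<t}\ip{\widehat g_s}{\cdot}+\Psi/\eta$ on $K$, with $\widehat g_s\in\mathbb R^\B$ defined below.
The law $\mu_t$ has full support, because $u\log u$ has slope $-\infty$ at zero.
Thus $x_t\coloneqq x(\mu_t)\in(0,1)^d$.
Draw $A_t$ from
\[
 \pi_t\coloneqq\tfrac12\mu_t+\tfrac12\nu_{x_t},
\]
which has mean $x_t$.
Form the quantities \eqref{eq:raw} and \eqref{eq:g} for the law $\pi_t$, and set
\[
 h_t(b)\coloneqq\clip\left(\varphi_t(b),\frac1{2\eta}\right)-\frac\eta2\sigma_t(b),\qquad
 \widehat g_t(b)\coloneqq\ip{g_t}b+h_t(b).
\]
In the next three steps, we omit the index $t$ and condition on the past.

\medskip
\noindent\emph{Step 2: the exceptional directions.}
The normalized covariance $N$ of $\pi$ is the average of those of $\mu$ and $\nu_x$.
Theorem~\ref{thm:spectral} therefore gives $\operatorname{rank}L\le2\Gamma$.
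Since $\mu\le2\pi$,
\begin{equation}\label{eq:average}
 \sum_b\mu(b)\sigma(b)\le2\tr(LN)=2\operatorname{rank}L\le4\Gamma.
\end{equation}
Next fix $b$, put $c=\xi(b)^\top N^\dagger\xi(b)$, and apply \eqref{eq:design} to $f(a)=\xi(b)^\top N^\dagger\xi(a)$.
As $\mu_0\le2\pi/\alpha$, we get $c^2\le(2d/\alpha)c$. Hence
\begin{equation}\label{eq:pointwise}
 \sigma(b)\le c\le\eta^{-2},\qquad\eta|h(b)|\le1.
\end{equation}

\medskip
\noindent\emph{Step 3: the bias.}
By \eqref{eq:clip} and Lemma~\ref{lem:split},
\[
 \E[\varphi(b)]-\eta\sigma(b)\le\E[h(b)]\le\E[\varphi(b)].
\]
Also $\sum_b\mu(b)\varphi(b)=0$, because $\mu$ has mean $x$.
Together with \eqref{eq:average}, this gives
\[
 -\E[\varphi(b)]\le\E\bigl[\ip h\mu-h(b)\bigr]+4\eta\Gamma.
\]
Add \eqref{eq:bias}, use Lemma~\ref{lem:split}, and average over $b$ with respect to an arbitrary law $\mu^*$.
We obtain
\begin{equation}\label{eq:optimism}
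 \ip{\bar\ell}{x-x(\mu^*)}\le\E\ip{\widehat g}{\mu-\mu^*}+20\eta\Gamma.
\end{equation}

\medskip
\noindent\emph{Step 4: the stability term.}
We have $\Breg_\Psi(\mu',\mu)=\operatorname{KL}(\mu'\|\mu)+\Breg_\psi(x(\mu'),x)$.
The term $s_t$ of Lemma~\ref{lem:ftrl} is thus at most the supremum in \eqref{eq:stability} plus
\[
 \sup_{\mu'}\left\{\ip h{\mu-\mu'}-\frac{\operatorname{KL}(\mu'\|\mu)}\eta\right\}
 =\ip h\mu+\frac1\eta\log\sum_b\mu(b)e^{-\eta h(b)}
 \le\eta\sum_b\mu(b)h(b)^2.
\]
Here we used \eqref{eq:pointwise} and $e^{-u}\le1-u+u^2$ for $u\ge-1$.
Moreover,
\[
 \E[h(b)^2]\le\left(\sqrt{\sigma(b)}+\tfrac\eta2\sigma(b)\right)^2\le\tfrac94\sigma(b).
\]
By \eqref{eq:stability} and \eqref{eq:average}, we conclude that $\E[s_t]\le(75+9)\eta\Gamma$.

\medskip
\noindent\emph{Step 5: summation.}
Fix $b\in\B$ and take $\mu^*=(1-\alpha)\delta_b+\alpha\mu_0\in K$.
Replacing $b$ with $x(\mu^*)$ changes the expected loss by at most $2\alpha$ per round.
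Lemma~\ref{lem:ftrl} and \eqref{eq:optimism} now yield
\[
 R_T\le\frac{4\Gamma}\eta+104\eta\Gamma T+2\alpha T=50.4\,\Gamma\sqrt T+\frac d{25}.
\]
Since $d\le\sqrt{dT}\le\sqrt2\,\Gamma\sqrt T$, this proves \eqref{eq:upper}.
\end{proof}

\subsection{The lower bound}

As in \citet{chk2017} and \citet{ito2019}, all coordinates share one noise variable.
Instead of planting a base, we plant a set of independently chosen elements, with advantages determined by the minimum-norm point.

\begin{proof}[Proof of \eqref{eq:lower}]
\emph{Step 1: the environment.}
By Lemma~\ref{lem:center}(ii), we can choose $S\in\{F,G\}$ with
\[
 \Lambda\coloneqq\sum_{i\in S}\sqrt{q_i}\ge\frac\Gamma2.
\]
For $i\in S$, let $\zeta_i=\mathbf e_i$ if $S=F$, and $\zeta_i=\1/m-\mathbf e_i$ if $S=G$.
In both cases $\ip{\zeta_i}b=z_i(b)$ on $\B$.
Put $\kappa=1/250$ and $\varepsilon_i=\kappa/\sqrt{q_iT}$.
Let $\omega_i$, $i\in S$, be Bernoulli with means $q_i/5$, and let $W_1,\ldots,W_T$ have density $f(u)=4\cos^2(2\pi u)$ on $[-1/4,1/4]$, all these variables being independent.
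Define
\[
 \ell_t\coloneqq\frac{1/2+W_t}m\,\1-\sum_{i\in S}\varepsilon_i\omega_i\zeta_i.
\]
Since $q_i\ge1/d$ and $T\ge d^3$, we have $\varepsilon_i\le\kappa/d$.
Each coordinate of the last sum has absolute value at most $\kappa/m$, so $\ell_t\in[0,1/m]^d$.

Put $T_i=\sum_tz_i(A_t)$.
The noise affects all bases equally, so the regret averaged over the environment is
\begin{equation}\label{eq:bayes}
 T\,\E\left[\max_{b\in\B}\sum_{i\in S}\varepsilon_i\omega_iz_i(b)\right]
 -\sum_{i\in S}\frac{\varepsilon_iq_i}5\,\E[T_i\mid\omega_i=1].
\end{equation}
It suffices to bound this average from below.

\medskip
\noindent\emph{Step 2: the best base.}
We use a simple form of the correlation-gap inequality of \citet{ccpv2007}.
Let $\rho$ and $\cl$ be the rank and closure functions of $\M|F$ if $S=F$, and of $\M^*|G$ if $S=G$.
Then $q(U)\le\rho(U)$ for $U\subseteq S$.
Also, for every independent set of this matroid, some $b\in\B$ has $z_i(b)=1$ throughout the set.

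Fix $U\subseteq S$ and put $R=\{i\in U:\omega_i=1\}$.
The elements $i\in R$ with $i\notin\cl(R\setminus\{i\})$ form an independent set, and the latter event does not depend on $\omega_i$.
Hence
\[
 \E[\rho(R)]\ge\sum_{i\in U}\frac{q_i}5\,\Prob(i\notin\cl R).
\]
On the other hand, $q(U)\le\rho(R)+q(U\setminus\cl R)$.
Taking expectations gives $q(U)\le6\,\E[\rho(R)]$.
By the greedy algorithm, the maximum in \eqref{eq:bayes} is at least
\[
 \int_0^\infty\rho\bigl(\{i\in S:\omega_i=1,\ \varepsilon_i>s\}\bigr)\,ds.
\]
The first term of \eqref{eq:bayes} is therefore at least
\begin{equation}\label{eq:best}
 \frac T6\sum_{i\in S}\varepsilon_iq_i=\frac\kappa6\,\Lambda\sqrt T.
\end{equation}

\medskip
\noindent\emph{Step 3: one hidden element.}
Fix $i\in S$, the variables $\omega_j$ for $j\ne i$, and the learner's random seed.
Let $\Prob_0$ and $\Prob_1$ be the laws of the observations for $\omega_i=0$ and $\omega_i=1$.
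They differ by a shift of size $\varepsilon_i$ in the rounds with $z_i(A_t)=1$.
Put $k=\lfloor16q_iT\rfloor$, and let $\Prob'$ be the law obtained by applying the shift only in the first $k$ such rounds.

The Hellinger affinity between $f$ and its shift is $1-\chi$, where
\[
 \chi=\tfrac12\bigl\|\sqrt f-\sqrt f(\cdot-\varepsilon_i)\bigr\|_2^2
 \le\tfrac12\varepsilon_i^2\bigl\|(\sqrt f)'\bigr\|_2^2=2\pi^2\varepsilon_i^2.
\]
By backward induction on the round, after any history that leaves $j$ shifts available, the conditional laws of the remaining observations under $\Prob_0$ and $\Prob'$ have affinity at least $(1-\chi)^j$.
The total variation distance between $\Prob_0$ and $\Prob'$ is consequently at most
\[
 \sqrt{1-(1-\chi)^{2k}}\le\sqrt{2k\chi}\le8\pi\kappa.
\]
The laws $\Prob'$ and $\Prob_1$ agree on $\{T_i\le k\}$.
Hence the variable equal to $T_i/T$ on this event and to $1$ elsewhere has the same mean under both.
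Comparing with its mean under $\Prob_0$, and then using Markov's inequality, we obtain
\[
 \frac{\E_{\Prob_1}[T_i]}T\le\frac{\E_{\Prob_0}[T_i]}T+\Prob_0(T_i>k)+8\pi\kappa
 \le\left(1+\frac1{16q_i}\right)\frac{\E_{\Prob_0}[T_i]}T+8\pi\kappa.
\]

\medskip
\noindent\emph{Step 4: summation.}
Average the last inequality over the variables that were fixed.
Since $\Prob(\omega_i=0)\ge9/10$, we have $\E[T_i\mid\omega_i=0]\le\frac{10}9\E[T_i]$.
Using $q_i+\frac1{16}\le\frac9{16}$ and then Lemma~\ref{lem:center}(iv), we find
\[
 \sum_{i\in S}\sqrt{q_i}\,\frac{\E[T_i\mid\omega_i=1]}T
 \le\frac58\sum_{i\in S}\frac{\E[T_i]}{T\sqrt{q_i}}+8\pi\kappa\Lambda
 \le\left(\frac58+8\pi\kappa\right)\Lambda.
\]
Together with \eqref{eq:best}, this shows that \eqref{eq:bayes} is at least
\[
 \left(\frac16-\frac18-\frac{8\pi\kappa}5\right)\kappa\Lambda\sqrt T
 \ge\frac{\kappa\Lambda\sqrt T}{50}\ge\frac{\Gamma\sqrt T}{25000}.
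\]
Some realization of the loss sequence therefore satisfies \eqref{eq:lower}.
\end{proof}

\section{Corollaries}\label{sec:corollaries}

\subsection{Classical action sets}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $(m/d)\1\in P$, concavity gives $\Gamma=\sqrt{m(d-m)}$.
This applies to uniform matroids and, by symmetry, to complete graphs, for which $\Gamma=(n-1)\sqrt{(n-2)/2}$.
Since $\Gamma$ is additive over direct sums, the multitask problem has $\Gamma=\sum_j\sqrt{d_j-1}$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Best of both worlds}

\begin{proof}[Proof of Theorem~\ref{thm:bobw}]
Put $\eta_t=1/(10\sqrt t)$, and let $x_t$ minimize $\sum_{s<t}\ip{g_s}{\cdot}+\psi/\eta_t$ on $P$.
The partial derivatives of $\psi$ are infinite at $0$ and $1$, so $x_t\in(0,1)^d$.
In each block of the partition, there is an external-field law whose mean is the restriction of $x_t$ \citep{cdl1994}.
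Draw $A_t$ from the product of these laws, and define $g_t$ by \eqref{eq:g} with $\eta=\eta_t$.

The normalized covariance is block diagonal.
By Theorem~\ref{thm:source}, its nonzero eigenvalues are at least one, so $L=0$ and $\varphi=0$ in \eqref{eq:raw}.
Lemmas~\ref{lem:ftrl}, \ref{lem:split}, and~\ref{lem:tsallis}, together with \eqref{eq:range} and $\eta_t^{-1}-\eta_{t-1}^{-1}\le10/\sqrt t$, give
\begin{equation}\label{eq:self}
 R_T\le\sum_{t=1}^T\left(91\eta_t+\frac{20}{\sqrt t}\right)\E[\gamma(x_t)]
 \le30\sum_{t=1}^T\frac{\E[\gamma(x_t)]}{\sqrt t}.
\end{equation}
In particular, $R_T\le60\,\Gamma\sqrt T$.

In a stochastic environment, we use the self-bounding argument of \citet{zs2021}.
For a base $b$, pair the elements of $b^*\setminus b$ with those of $b\setminus b^*$ inside each block.
For each pair $(i,j)$, the vector $b^*-\mathbf e_i+\mathbf e_j$ is a base, so $\bar\ell_j-\bar\ell_i\ge\max\{\Delta_i,\Delta_j\}$.
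Writing $\delta_{t,i}=\Prob(A_{t,i}\ne b_i^*)$, we obtain, for every learner,
\begin{equation}\label{eq:gaps}
 R_T\ge\frac12\sum_{t=1}^T\sum_{i=1}^d\Delta_i\delta_{t,i}.
\end{equation}
For our learner, $x_{t,i}(1-x_{t,i})\le|x_{t,i}-b_i^*|$, so Jensen's inequality gives $\E[\gamma(x_t)]\le\sum_i\sqrt{\delta_{t,i}}$.
Subtracting \eqref{eq:gaps} from twice \eqref{eq:self} yields
\[
 R_T\le\sum_{t=1}^T\sum_{i=1}^d\left(60\sqrt{\frac{\delta_{t,i}}t}-\frac{\Delta_i\delta_{t,i}}2\right)
 \le\sum_{t=1}^T\sum_{i=1}^d\frac{1800}{t\Delta_i},
\]
which proves the second bound.
\end{proof}

\subsection{Instance optimality}

\begin{proof}[Proof of Corollary~\ref{cor:instance}]
We follow the change of measure of \citet{lr1985}.
Fix $i$, and let $\zeta\in\{\mathbf e_i,\1/m-\mathbf e_i\}$ satisfy $\ip\zeta b=|b_i-b_i^*|$ on $\B$.
Consider the mean vector $\bar\ell'=\bar\ell-\frac54\Delta_i\zeta$.
Since $\Delta_i\le2/5$, we have $|\ip{\bar\ell'}b|\le7/10$ on $\B$.
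Because $\bar\ell$ has distinct coordinates, the minimum defining $\Delta_i$ is attained by only one base.
That base is the unique optimum for $\bar\ell'$, and it beats every base with $b_i=b_i^*$ by at least $\Delta_i/4$.
Thus $\bar\ell'$ defines a Gaussian environment; mark its probabilities and regret with a prime.

Let $T_i$ count the rounds with $A_{t,i}\ne b_i^*$.
Only these rounds distinguish the two environments, and the noise has variance $1/4$.
The relative entropy between the laws of the observations is therefore $\frac{25}8\Delta_i^2\,\E[T_i]$.
The Bretagnolle-Huber inequality \citep[Theorem~14.2]{ls2020} gives
\[
 \frac12\exp\left(-\frac{25}8\Delta_i^2\,\E[T_i]\right)
 \le\Prob(T_i>T/2)+\Prob'(T_i\le T/2)
 \le\frac{2R_T+8R_T'}{T\Delta_i}.
\]
Both regrets are $o(T^a)$ for every $a>0$, so $\liminf_T\E[T_i]/\log T\ge8/(25\Delta_i^2)$.
Since $\E[T_i]=\sum_t\delta_{t,i}$, inserting this in \eqref{eq:gaps} proves the claim.
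\end{proof}

\end{document}
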